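\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{expl}{Exploration process}
\numberwithin{equation}{section}

\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Db}{\mathbb{D}}
\newcommand{\Eb}{\mathbb{E}}
\newcommand{\Hb}{\mathbb{H}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Exc}{\operatorname{Exc}}

\title{A short proof of the four-arm estimates\\ for simple conformal loop ensembles}
\author{Claude}
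\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the up-to-constants estimates of Gao, Nolin and Qian on the interior and boundary four-arm events in CLE$_\kappa$, $\kappa\in(8/3,4]$. The arms may come from one loop or from two, in any order. The proof needs no separation lemma, and it gives more: each probability is asymptotic to a constant times a power of the inner radius.

We view the loops near the origin as a multiple SLE and compare the second and third closest curves. Resampling two curves bounds the second in terms of the third. Resampling one curve at a time bounds the third in terms of the second, with the gain of a power. Iterating these two inequalities gives the result.
\end{abstract}

\tableofcontents

\section{Introduction}

The conformal loop ensembles CLE$_\kappa$ \cite{Sh} are random families of loops which describe, provably or conjecturally, the full set of interfaces of various critical planar lattice models. We consider the range $\kappa\in(8/3,4]$. There the loops are simple and disjoint, and Sheffield and Werner \cite{SW} realized them as the outer boundaries of the outermost clusters of a Brownian loop soup.

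An arm event asks for several interfaces to cross an annulus of large modulus. For one SLE$_\kappa$ curve, two-arm probabilities were estimated in \cite{Bef,SZ}, and events with more arms in a prescribed order were studied in \cite{Wu}. Zhan \cite{Z1,Z2} found the asymptotic probability that both curves of a $2$-SLE$_\kappa$ approach a given point. The exponents, for an interior and a boundary point respectively, are
\begin{equation}\label{eq:exponents}
\xi_4=\frac{(12-\kappa)(\kappa+4)}{8\kappa},\qquad \xi_4^+=\frac{2(12-\kappa)}{\kappa}.
\end{equation}

Gao, Nolin and Qian \cite{GNQ} proved that the same exponents govern, up to constants, the four-arm events of a simple CLE. This is an input for their work \cite{GNQ1} on random walk loop soups, and they also deduce from it general four-arm estimates for SLE. The obstacle in passing from $2$-SLE to CLE is that exploring a CLE from the outside leaves a random number of curves, rather than two. In \cite{GNQ}, the number is brought down to two by a separation lemma for loop-soup clusters. Its proof is a multiscale argument resting on continuum versions of several results of \cite{GNQ1}, and further surgeries are needed to compare one loop with two. More recently, for $\kappa=4$, Kammerer, Kavvadias, Miller and Tian obtained four-arm bounds for bichordal SLE$_4$ from Zhan's results \cite[Appendix A]{KKMT2}, and for nested CLE$_4$ \cite[Appendix A]{KKMT3}. They show in particular that more than four crossings occur with a strictly larger exponent. A bound of this type, for all $\kappa\in(8/3,4]$, is also at the heart of our proof.

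In this paper, we keep all the curves left by the exploration, and we never try to separate them. One argument then covers the interior and the boundary, and both the one-loop and the two-loop events.

\subsection{Four-arm events for simple CLE}

Let $\Gamma$ and $\Gamma^+$ be non-nested CLE$_\kappa$'s in the unit disk $\Db$ and in the upper half-plane $\Hb$, respectively. Write $B_t=\{|z|<t\}$ and $A_{s,t}=B_t\setminus\ol B_s$. For $0<\eps<r<1$, the events of \cite{GNQ} are the following.
\begin{itemize}
\item (One loop) $\Ec_1(\eps,r)$: some loop of $\Gamma$ crosses $A_{\eps,r}$ at least four times, i.e.\ it contains four non-overlapping arcs joining $\partial B_\eps$ to $\partial B_r$.
\item (Two loops) $\Ec_2(\eps,r)$: two distinct loops of $\Gamma$ each meet both $\partial B_\eps$ and $\partial B_r$.
\end{itemize}
Let $\Ac_4(\eps,r):=\Ec_1(\eps,r)\cup\Ec_2(\eps,r)$. The events $\Ec_1^+,\Ec_2^+,\Ac_4^+$ are defined in the same way from $\Gamma^+$.

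\begin{theorem}\label{thm:main}
Let $\kappa\in(8/3,4]$ and $r\in(0,1)$. There are constants $c_1^+,c_2^+,c_1,c_2\in(0,\infty)$, depending on $\kappa$ and $r$, such that for $m=1,2$, as $\eps\to0$,
\begin{align}
\Pb(\Ec_m^+(\eps,r))&\sim c_m^+\,\eps^{\xi_4^+}, & \Pb(\Ac_4^+(\eps,r))&\sim (c_1^++c_2^+)\,\eps^{\xi_4^+},\\
\Pb(\Ec_m(\eps,r))&\sim c_m\,\eps^{\xi_4}, & \Pb(\Ac_4(\eps,r))&\sim (c_1+c_2)\,\eps^{\xi_4}.
\end{align}
\end{theorem}

In particular, the three boundary probabilities are $\asymp\eps^{\xi_4^+}$ and the three interior ones are $\asymp\eps^{\xi_4}$, which is \cite[Theorem 1.1]{GNQ}.

The plan of exploring the CLE and then applying Zhan's estimates comes from \cite{GNQ}, but we use no result of \cite{GNQ} or \cite{GNQ1}. Besides Zhan's estimates and basic properties of CLE, we rely on three facts: a hitting estimate for one SLE curve \cite{FL}, the Markov property of a partially explored CLE \cite{AMY}, and a tail bound for the number of crossings of one fixed annulus \cite{BW}. None of these three says anything about four-arm exponents or about separation.

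\subsection{Four-arm events for multiple SLE}\label{sec:multi_intro}

From now on, $\kappa\in(8/3,4]$ is fixed and the two cases are treated together. In the \emph{interior case}, $D=\Db$ and $\xi=\xi_4$. In the \emph{boundary case}, $D=\Hb$, $\xi=\xi_4^+$, and we drop the superscript $+$.

Let $U$ be a simply connected domain with $2N$ distinct marked boundary points (prime ends), matched in pairs. An \emph{$N$-SLE} in $U$ is a family of disjoint simple chords $\eta_1,\dots,\eta_N$ joining these pairs, such that each chord, given the others, is a chordal SLE$_\kappa$ in its component of their complement. We call $U$ \emph{$R$-admissible} if
\begin{itemize}
\item in the interior case, $B_R\subseteq U$;
\item in the boundary case, $B_R\cap\Hb\subseteq U\subseteq\Hb$ and no marked point lies in $(-R,R)$.
\end{itemize}
Put $d_k:=1\wedge\dist(0,\eta_k)$. Let $R_2\le R_3$ be the second and third smallest of the $d_k$, with the value $1$ if there are not enough curves. The following estimate replaces the separation lemma.

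\begin{theorem}\label{thm:multi}
There is $K=K(\kappa)\ge1$ such that for all $N\ge1$ and every $N$-SLE in a $1$-admissible domain,
\[
\Eb\big[R_3^{-\xi}\big]\le K^N\qquad\text{and}\qquad \Pb(R_2\le\eps)\le K^N\eps^{\xi}\quad\text{for all }\eps\in(0,1).
\]
\end{theorem}

The bounds are uniform in the positions of the marked points, which may be arbitrarily close to each other. They follow from the two inequalities
\[
\Pb(R_3\le s)\le K_1^N s^{1/4}\,\Pb(R_2\le s),\qquad
\Pb(R_2\le \eps)\le C\eps^a\,\Eb\big[R_3^{-a}\big]\quad(0\le a\le\xi).
\]
The first says that an additional curve costs a power. In percolation, this would come from Reimer's inequality \cite{Rei}. Here it comes from unforced crossings, in the sense of Kemppainen and Smirnov \cite{KS}.

\subsection{Organization of the paper}

Section~\ref{sec:prelim} states the earlier results that we use. Section~\ref{sec:multi} is the main part of the argument, and proves Theorem~\ref{thm:multi}. In Section~\ref{sec:strands}, we extract a multiple SLE from the CLE and bound its number of curves. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}.

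\section{Preliminaries}\label{sec:prelim}

The letter $C$ denotes a finite constant that depends only on $\kappa$ and may change from line to line. We begin with Zhan's estimates. The uniformity of their error terms is important for us.

\begin{theorem}[Theorem 1.1, \cite{Z1}; Theorems 6.2 and 6.4, \cite{Z2}]\label{thm:zhan}
Let $(\eta_1,\eta_2)$ be a $2$-SLE in a simply connected domain $W$, with either link pattern.
\begin{enumerate}
\item[(a)] If $0\in W$ and $R=\dist(0,\partial W)$, there is $G\in(0,\infty)$ such that, as $t/R\to0$,
\[
\Pb(\text{both curves meet }B_t)=G\,t^{\xi_4}\big(1+O((t/R)^\beta)\big).
\]
\item[(b)] If $W=\Hb$ and the four endpoints span an interval of length $\ell<\infty$ containing $0$, there is $G\in(0,\infty)$ such that, as $\ell/L\to0$,
\[
\Pb(\text{both curves meet }\{|z|>L\})=G\,L^{-\xi_4^+}\big(1+O((\ell/L)^\beta)\big).
\]
\end{enumerate}
The exponent $\beta>0$ and the constants implicit in $O(\cdot)$ depend only on $\kappa$.
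\end{theorem}

\begin{lemma}\label{lem:zhan}
There is $c=c(\kappa)\in(0,1)$ with the following property. For a $2$-SLE in an $R$-admissible domain $W$, let $P(t)$ be the probability that both curves meet $\ol B_t$. Then $g:=\lim_{t\to0}t^{-\xi}P(t)$ exists in $(0,\infty)$, and
\[
C^{-1}g\,t^\xi\le P(t)\le Cg\,t^\xi\qquad\text{for all }t\le cR.
\]
\end{lemma}

\begin{proof}
The interior case is immediate from (a). In the boundary case, let $f$ map $W$ conformally onto $\Hb$, with $f(0)=0$, $f'(0)=1$, and one marked point sent to $\infty$. By reflection, $f$ is univalent on $B_R$. Koebe's theorems give $B_{t/4}\subseteq f(B_t)$ for $t\le R$, and $f(\ol B_t)\subseteq \ol B_{4t}$ for $t\le R/2$. Hence $-1/f$ sends the marked points into $[-4/R,4/R]$, one of them to $0$. If $Q(L)$ is the probability in (b) for the image curves, then
\[
Q(4/t)\le P(t)\le Q(1/(5t))\qquad(t\le R/2),
\]
which gives the two bounds with $G$ in place of $g$. Since $f(z)\sim z$ at $0$, the factors $4$ and $5$ can be replaced by $1+o(1)$ as $t\to0$. So the limit $g$ exists and equals $G$.
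\end{proof}

Next is the bound of Field and Lawler on an unforced crossing.

\begin{lemma}[\cite{FL}]\label{lem:unforced}
Let $\eta$ be a chordal SLE$_\kappa$ in a simply connected domain $W\subsetneq\Cb$, and let $0<t<u$. Assume that $\ol B_t\not\subseteq W$, and that the endpoints of $\eta$ are joined by a simple curve $\gamma$ in $W\setminus\ol B_u$. Then $\Pb(\eta\cap\ol B_t\ne\emptyset)\le C(t/u)^{1/2}$.
\end{lemma}

\begin{proof}
This is the argument of \cite[Proposition 3.5]{FL}, with the two circles exchanged. We may assume that $u\ge e^2t$. The set $W\cap\partial B_t$ is a countable union of crosscuts $\sigma_j$. Write $\Exc_W$ for the Brownian excursion measure. By \cite[Proposition 3.2]{FL}, the probability is at most $C\big(\sum_j\Exc_W(\sigma_j,\gamma)\big)^{8/\kappa-1}$. Moreover,
\[
\sum_j\Exc_W(\sigma_j,\gamma)\le\sum_j\Exc_W(\sigma_j,\partial B_u)\le2\Exc_W(\partial B_t,\partial B_u)\le C(t/u)^{1/2},
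\]
by \cite[Lemma 3.3]{FL} and the Beurling estimate. Finally, $8/\kappa-1\ge1$.
\end{proof}

We use the following standard facts about CLE$_\kappa$ \cite{SW}. It is conformally invariant. Its loops do not touch the boundary, and in $\Db$ only finitely many of them exceed any given diameter. It consists of the outer boundaries of the outermost clusters of a Brownian loop soup. For every $\delta>0$, with positive probability, all the clusters of this soup in $\Db$ have diameter less than $\delta$ (see \cite[Section 2.4]{GLQ}, which derives this from \cite[Lemma 9.6]{SW}). The \emph{nested} CLE is obtained by iteratively sampling independent CLE's inside the loops. We also need the following tail bound.

\begin{theorem}[Theorem 1.1, \cite{BW}]\label{thm:bw}
Fix $0<s<t$. For a simply connected $\Omega\subseteq\Hb$, let $X_\Omega$ be the maximal number of disjoint arcs of a non-nested CLE$_\kappa$ in $\Omega$ that cross $A_{s,t}$. Then for every $\theta>0$, we have $\sup_\Omega\Pb(X_\Omega\ge n)=O(\theta^n)$ as $n\to\infty$.
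\end{theorem}

\section{Four-arm events for multiple SLE}\label{sec:multi}

In this section, $(\eta_1,\dots,\eta_N)$ is an $N$-SLE in a $1$-admissible domain $U$, and $d_k,R_2,R_3$ are as in Section~\ref{sec:multi_intro}. Note that $d_k>0$ a.s.

\subsection{Resampling one curve}

\begin{lemma}\label{lem:one}
There is $K_1=K_1(\kappa)\ge1$ such that for all $s\in(0,1)$,
\[
\Pb(R_3\le s)\le K_1^N s^{1/4}\,\Pb(R_2\le s).
\]
\end{lemma}

\begin{proof}
Fix an unmarked prime end $x_0$ of $U$, with $x_0=0$ in the boundary case. Let $I_k$ be the boundary arc between the endpoints of $\eta_k$ that does not contain $x_0$. By admissibility, $I_k$ stays outside $B_1$. Write $l\prec k$ if $I_l\subsetneq I_k$. This is a deterministic partial order. Set
\[
T_k:=\{k\}\cup\{l:l\prec k\},\qquad E_k:=\{d_l\le s\text{ for at least two indices }l\notin T_k\}.
\]
If at least three curves meet $\ol B_s$, and $k$ is minimal for $\prec$ among their indices, then $E_k$ occurs. Therefore
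\begin{equation}\label{eq:union}
\Pb(R_3\le s)\le\sum_{k=1}^N\Pb(E_k\cap\{d_k\le s\}),\qquad\text{while}\qquad \Pb(E_k)\le\Pb(R_2\le s).
\end{equation}

Fix $k$. For $l\in T_k$, let $X_l:=(d_l\vee s)^{-1/4}$ and $u_l:=\min_{m\prec l}d_m$, with $u_l:=1$ if there is no such $m$. Condition on all the curves except $\eta_l$. They determine $u_l$ and $E_k$, and $\eta_l$ is a chordal SLE$_\kappa$ in a domain $W_l$. On $E_k$, this domain does not contain $\ol B_s$. One of the two boundary arcs of $W_l$ between the endpoints of $\eta_l$ is made of pieces of $I_l$ and of curves $\eta_m$ with $m\prec l$, so it stays outside $B_{u_l}$. Following this arc closely, we can join the endpoints of $\eta_l$ in $W_l\setminus\ol B_u$, for any $u<u_l$. Hence, on $E_k$, Lemma~\ref{lem:unforced} gives
\[
\Pb\big(d_l\le t\mid(\eta_m)_{m\ne l}\big)\le C(t/u_l)^{1/2}\qquad\text{for }s\le t<u_l.
\]
Integrating this tail bound (there is nothing to do if $u_l\le s$), we get on $E_k$
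\[
\Eb\big[X_l\mid(\eta_m)_{m\ne l}\big]\le C_1(u_l\vee s)^{-1/4}\le C_1\Big(1+\sum_{m\prec l}X_m\Big),
\]
with $C_1=C_1(\kappa)$. So the numbers $y_l:=\Eb[X_l\one_{E_k}]$, $l\in T_k$, satisfy
\[
y_l\le C_1\Big(\Pb(E_k)+\sum_{m\prec l}y_m\Big).
\]
Start from $\Pb(E_k)$ and add the $y_l$ one at a time, in an order compatible with $\prec$. Each addition multiplies the running total by at most $1+C_1$. Thus $y_k\le(1+C_1)^N\Pb(E_k)$, and
\[
\Pb(E_k\cap\{d_k\le s\})\le s^{1/4}y_k\le s^{1/4}(1+C_1)^N\Pb(E_k).
\]
By \eqref{eq:union} and $N\le2^N$, we can take $K_1=2(1+C_1)$.
\end{proof}

\subsection{Resampling two curves}\label{sec:two}

For $i<j$, let $\Gc_{ij}$ be the $\sigma$-algebra generated by the curves other than $\eta_i$ and $\eta_j$. Set
\[
R_{ij}:=\min_{k\ne i,j}d_k\quad(:=1\text{ if }N=2),\qquad P_{ij}(t):=\Pb(d_i\vee d_j\le t\mid\Gc_{ij}).
\]
Let $W_{ij}$ be the component of $U\setminus\bigcup_{k\ne i,j}\eta_k$ that contains $B_{R_{ij}}\cap U$. Let $V_{ij}\in\Gc_{ij}$ be the event that $\eta_i$ and $\eta_j$ are both chords of $W_{ij}$. On $V_{ij}$, and given $\Gc_{ij}$, these two curves form a $2$-SLE in the $R_{ij}$-admissible domain $W_{ij}$. Outside $V_{ij}$, we have $P_{ij}(t)=0$ for $t<R_{ij}$. So by Lemma~\ref{lem:zhan}, the limit $g_{ij}:=\lim_{t\to0}t^{-\xi}P_{ij}(t)$ exists and is positive exactly on $V_{ij}$. By the same lemma, for $t\le cR_{ij}$,
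\begin{equation}\label{eq:ratio}
t^{-\xi}P_{ij}(t)\le CR_{ij}^{-\xi}\,\Pb(S_{ij}\mid\Gc_{ij}),\qquad\text{where }S_{ij}:=\{d_i\vee d_j\le cR_{ij}\}.
\end{equation}
On $S_{ij}$, the curves $\eta_i$ and $\eta_j$ are strictly closer to $0$ than all the others. Hence
\begin{equation}\label{eq:disjoint}
\text{the events $S_{ij}$ are pairwise disjoint, and $R_{ij}=R_3$ on $S_{ij}$.}
\end{equation}
For a set $\Pi$ of pairs, let $F_\Pi(\eps)$ be the event that $d_i\vee d_j\le\eps$ for some $\{i,j\}\in\Pi$. When $\eps\le cR_3$, only the two closest curves can form such a pair, so
\begin{equation}\label{eq:split}
\Pb\big(F_\Pi(\eps)\cap\{\eps\le cR_3\}\big)=\sum_{\{i,j\}\in\Pi}\Eb\big[P_{ij}(\eps)\one_{\eps\le cR_{ij}}\big].
\end{equation}

\begin{lemma}\label{lem:two}
For all $a\in[0,\xi]$ and $\eps\in(0,1)$, we have $\Pb(R_2\le\eps)\le C\eps^a\,\Eb[R_3^{-a}]$.
\end{lemma}

\begin{proof}
Apply \eqref{eq:split} to the set of all pairs. Then use \eqref{eq:ratio}, the inequality $(\eps/R_{ij})^\xi\le(\eps/R_{ij})^a$ for $\eps\le R_{ij}$, and \eqref{eq:disjoint}:
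\[
\Pb(R_2\le\eps\le cR_3)\le C\sum_{i<j}\Eb\big[(\eps/R_{ij})^a\one_{S_{ij}}\big]\le C\eps^a\,\Eb[R_3^{-a}].
\]
Also $\Pb(cR_3<\eps)\le(\eps/c)^a\,\Eb[R_3^{-a}]$, by Markov's inequality.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:multi}}

\begin{proof}[Proof of Theorem~\ref{thm:multi}]
Let $0\le a\le b\le\xi$ with $b\le a+1/8$. By Lemmas~\ref{lem:one} and~\ref{lem:two}, we have $\Pb(R_3\le s)\le CK_1^Ns^{a+1/4}\,\Eb[R_3^{-a}]$ for $s\in(0,1)$. Therefore
\[
\Eb[R_3^{-b}]=1+b\int_0^1s^{-b-1}\Pb(R_3\le s)\,ds\le CK_1^N\,\Eb[R_3^{-a}].
\]
Starting from $a=0$, we reach the exponent $\xi$ in $\lceil8\xi\rceil$ steps. This proves the first bound. The second one follows from Lemma~\ref{lem:two} with $a=\xi$, after increasing $K$.
\end{proof}

The same formulas give the exact asymptotics.

\begin{proposition}\label{prop:limit}
For every set $\Pi$ of pairs, $\displaystyle\lim_{\eps\to0}\eps^{-\xi}\,\Pb(F_\Pi(\eps))=\sum_{\{i,j\}\in\Pi}\Eb[g_{ij}]$.
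\end{proposition}

\begin{proof}
Since $R_3^{-\xi}$ is integrable, $\Pb(cR_3<\eps)=o(\eps^\xi)$. By \eqref{eq:disjoint}, the right-hand side of \eqref{eq:ratio} has expectation at most $C\Eb[R_3^{-\xi}]<\infty$. We can thus divide \eqref{eq:split} by $\eps^\xi$ and use dominated convergence.
\end{proof}

\section{Strands of the CLE}\label{sec:strands}

Let $\wh\Gamma$ be a nested CLE$_\kappa$ in $D$ whose outermost loops form $\Gamma$. Fix $r\in(0,1)$ and $\rho\in(0,r/2)$.

\begin{expl}\label{expl}
Reveal every maximal arc of a loop of $\wh\Gamma$ that meets $D\setminus B_r$ and avoids $B_\rho$. Such an arc may be a whole loop. Call a loop \emph{crossing} if it meets both $B_\rho$ and $D\setminus B_r$. The unrevealed part of a crossing loop consists of finitely many arcs, which lie in $B_r$ and have their endpoints on $\partial B_\rho$. We call these arcs its \emph{strands}.

Let $\eta_1,\dots,\eta_N$ be the strands of all the crossing loops of $\wh\Gamma$. Remove from $D$ the closure of the union of the revealed arcs, and let $U$ be the remaining component that contains $B_\rho\cap D$. Let $\Sigma$ be the $\sigma$-algebra generated by the revealed arcs and by the way in which the strands pair up their endpoints.
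\end{expl}

The following Markov property is due to Ambrosio, Miller and Yuan. It extends the two-strand version of \cite{MW}.

\begin{theorem}[Section 1.2.2 and Theorem 1.6(iv), \cite{AMY}]\label{thm:amy}
The domain $U$ is simply connected. Conditionally on $\Sigma$, the strands $(\eta_1,\dots,\eta_N)$ form an $N$-SLE in $U$.
\end{theorem}

By construction, $U$ is $\rho$-admissible. To make use of Theorem~\ref{thm:multi}, we need an exponential moment of $N$. Theorem~\ref{thm:bw} does not cover nested loops, whose crossings may form a supercritical branching process \cite[Remark 1.2]{BW}. Taking $\rho$ small removes this problem.

\begin{lemma}\label{lem:moment}
Let $H$ be the event that $\Gamma$ contains a crossing loop. For every $K\ge1$, one can choose $\rho\in(0,r/2)$ so that $\Eb[K^N\one_H]<\infty$.
\end{lemma}

\begin{proof}
For a simply connected $\Omega\subseteq D$, let $Y_\Omega$ be the total number of strands of the loops of a non-nested CLE$_\kappa$ in $\Omega$. Let $\Oc$ be the family of Jordan domains in $D$ whose boundary is a crossing loop.

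\smallskip
\textbf{Step 1}. \emph{For every $\lambda\ge1$, we have $M(\lambda):=\sup_{\rho,\Omega}\Eb[\lambda^{Y_\Omega}]<\infty$.}
Indeed, $Y_\Omega$ is at most the number of disjoint arcs crossing $A_{r/2,r}$. In the boundary case, Theorem~\ref{thm:bw} applies directly. In the interior case, each point of $\partial B_r$ has a neighborhood that is separated from $\ol B_{r/2}$ by the strip between two hyperbolic geodesics of $\Db$ orthogonal to a common radius. By compactness, there are finitely many such strips, one of which is crossed by any arc that crosses $A_{r/2,r}$. Each strip is a M\"obius image of a half-annulus $A_{s,t}\cap\Hb$. So the claim follows from Theorem~\ref{thm:bw} and H\"older's inequality.

\smallskip
\textbf{Step 2}. \emph{We have $q(\rho):=\sup_{\Omega\in\Oc}\Pb(Y_\Omega\ge1)\to0$ as $\rho\to0$.}
Let $\Omega\in\Oc$. Choose an arc $J$ of $\partial\Omega$ that joins $\partial B_\rho$ to $\partial B_r$ inside $A_{\rho,r}$. Let $\phi$ map $\wh\Cb\setminus J\supseteq\Omega$ conformally onto $\Hb$, sending the inner and outer tips of $J$ to $0$ and $\infty$. Let $u$ be the maximum of $|\phi|$ on $\ol B_\rho$, and $v$ its minimum outside $B_r$. The images of these two sets are continua that contain $0$ and $\infty$ respectively, and their extremal distance in $\Hb$ is at least $\frac1{2\pi}\log(r/\rho)$. After reflection in the real line, Teichm\"uller's modulus theorem \cite[Chapter 4]{Ahl} gives $16(v/u+1)\ge\sqrt{r/\rho}$.

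Now construct the CLE's in $\Omega$ and in $\wh\Cb\setminus J$ from the same loop soup. Each loop of the first CLE lies in the filling of a loop of the second. Hence, when $u<v$, the probability $\Pb(Y_\Omega\ge1)$ is at most the probability that a loop of a CLE in $\Hb$ crosses $A_{u/v,1}$. This tends to $0$ with $u/v$, because only finitely many loops cross $A_{1/2,1}$ and none of them touches $0$.

\smallskip
\textbf{Step 3}. By the Cauchy--Schwarz inequality, we can fix $\rho$ so small that
\[
\Eb\big[(2K)^{Y_\Omega}\big]\le1+\sqrt{q(\rho)M(4K^2)}\le2\qquad\text{for all }\Omega\in\Oc.
\]
A loop that surrounds a crossing loop is either crossing itself, or surrounds $B_\rho\cap D$. The second possibility is excluded for a loop in a domain $\Omega\in\Oc$, and for a loop of $\Gamma$ on the event $H$. So in these two situations, only crossing loops can have crossing descendants.

Let $Z^n_\Omega$ be the number of strands in the first $n$ generations of a nested CLE in $\Omega\in\Oc$. We claim that $\Eb[K^{Z^n_\Omega}]\le2$. This is trivial for $n=0$. If it holds for $n$, condition on the first generation. It has at most $Y_\Omega$ crossing loops, whose interiors belong to $\Oc$ and carry independent nested CLE's. Therefore
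\[
\Eb\big[K^{Z^{n+1}_\Omega}\big]\le\Eb\big[K^{Y_\Omega}2^{Y_\Omega}\big]\le2.
\]
By monotone convergence, the claim also holds for $n=\infty$. Conditioning on $\Gamma$ in the same way, we obtain $\Eb[K^N\one_H]\le\Eb[(2K)^{Y_D}]\le M(2K)<\infty$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Take $K$ from Theorem~\ref{thm:multi} and $\rho$ from Lemma~\ref{lem:moment}, and perform Exploration process~\ref{expl}. Given $\Sigma$, the rescaled strands $\rho^{-1}\eta_k$ form an $N$-SLE in a $1$-admissible domain. The notation $F_\Pi$, $V_{ij}$, $g_{ij}$ of Section~\ref{sec:two} will refer to this $N$-SLE.

\subsection{Existence of the limits}

Let $\Pi_1$ be the set of pairs of strands that belong to the same loop of $\Gamma$. Let $\Pi_2$ be the set of pairs that belong to two different loops of $\Gamma$. Both sets are empty outside $H$.

The sets $\Pi_1,\Pi_2$ and the event $H$ are $\Sigma$-measurable. Indeed, $\Sigma$ tells which strands lie on the same loop, and it remains to see that it tells whether a crossing loop $\gamma$ is outermost. Pick a point $z\in\gamma\setminus B_r$, which lies on a revealed arc. The loop $\gamma$ is outermost if and only if no other loop winds around $z$. Such a loop is not contained in $B_r$, so it is made of revealed arcs and possibly of strands. Since strands lie in $B_r$, its winding number around $z$ depends on them only through their endpoints.

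Let $\eps<\rho$. Along a crossing loop, strands alternate with revealed arcs. The former avoid $\partial B_r$, while the latter meet $\partial B_r$ and avoid $\ol B_\eps$. So the loop crosses $A_{\eps,r}$ exactly twice for each of its strands that meets $\ol B_\eps$. Consequently,
\[
\Ec_1(\eps,r)=F_{\Pi_1}(\eps/\rho),\qquad\Ec_2(\eps,r)=F_{\Pi_2}(\eps/\rho),\qquad\Ac_4(\eps,r)=F_{\Pi_1\cup\Pi_2}(\eps/\rho).
\]
By Theorem~\ref{thm:multi}, each of these events has conditional probability at most $K^N\one_H\,(\eps/\rho)^\xi$ given $\Sigma$, and $K^N\one_H$ is integrable. Proposition~\ref{prop:limit} and dominated convergence now give, for $m=1,2$,
\begin{equation}\label{eq:cm}
\lim_{\eps\to0}\eps^{-\xi}\,\Pb(\Ec_m(\eps,r))=c_m:=\rho^{-\xi}\,\Eb\Big[\sum_{\{i,j\}\in\Pi_m}g_{ij}\Big]<\infty.
\end{equation}
As $\Pi_1$ and $\Pi_2$ are disjoint, we get in the same way $\eps^{-\xi}\,\Pb(\Ac_4(\eps,r))\to c_1+c_2$.

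\subsection{Positivity of the limits}

Since $g_{ij}>0$ on $V_{ij}$, it suffices to show that, with positive probability, $V_{ij}$ occurs for some $\{i,j\}\in\Pi_m$. This no longer involves $\eps$, and we can exhibit a suitable configuration by inserting Brownian loops. Let $r':=(1+r)/2$ and
\[
J_1:=e^{i\pi/4}[\rho/2,r'],\qquad J_2:=e^{3i\pi/4}[\rho/2,r'],\qquad J_3:=\{r'e^{i\theta}:\pi/4\le\theta\le3\pi/4\}.
\]
For $m=2$, consider the two arcs $J_1$ and $J_2$. For $m=1$, consider the single arc $J_1\cup J_3\cup J_2$. Let $\delta>0$ be small compared with $\rho$ and $1-r$.

Sample the loop soup in $D$. With positive probability, every cluster whose filling meets $\ol\Db$ has diameter less than $\delta$ (for $D=\Hb$, by conformal invariance). For each arc under consideration, add an independent Brownian loop that stays within distance $\delta$ of the arc and comes within distance $\delta$ of both its ends. The set of such loops has positive and finite mass. Since the soup is a Poisson process, the law of the new configuration is absolutely continuous with respect to that of the soup.

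The cluster of an added loop, together with its filling, stays within distance $2\delta$ of the corresponding arc. It is therefore outermost, and its outer boundary is a crossing loop of $\Gamma$, which we call \emph{special}. There are exactly $m$ special loops. All the other loops of $\Gamma$ are too small to be crossing or to surround a crossing loop. So every strand lies in the filling of a special loop.

For $n=1,2$, pick a point of an added loop within distance $\delta$ of the inner end of $J_n$. Follow the segment from $0$ to that point, until it first meets a special loop, at a point $z_n$. Then $z_n\in B_\rho$, so $z_n$ lies on a strand, and the segment $[0,z_n)$ meets no strand. The two strands obtained in this way are distinct. Indeed, they stay in $B_r$, hence in the disjoint $2\delta$-neighborhoods of $J_1$ and $J_2$. They thus form a pair $\{i,j\}\in\Pi_m$. Both are joined to $0$ by segments in $B_\rho$ that avoid all the other strands, so $V_{ij}$ occurs.

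Hence $c_1,c_2>0$, and Theorem~\ref{thm:main} is proved in both cases. \qed

\end{document}
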